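\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\mass}{\mathbf{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}
\newcommand{\F}{\mathcal{F}}
\newcommand{\IS}{\mathcal{I}_{1}(M)_{\Sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\title[Parametric Coarea Inequality for 1-cycles: a short proof]{A short proof of the Parametric Coarea Inequality for 1-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

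\begin{abstract}
We give a short proof of Staffa's Parametric Coarea Inequality for $1$-cycles, by sliding boundary points inside a finite graph. We also correct the flat distance estimate in its statement, which cannot hold in the form originally printed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemannian $n$-manifold with nonempty boundary $\Sigma$, and let $N_{r}$ be the closed $r$-neighborhood of $\Sigma$. All chains in this paper have $\mathbb{Z}_{2}$ coefficients. If the boundary of a $1$-chain $\tau$ lies in $\Sigma$, the mass $\mass(\tau)$ gives no bound on the number of points of $\partial\tau$, because $\tau$ may contain many tiny arcs. The Coarea Inequality remedies this: a suitable cut inside $N_{r}$ leaves at most $\mass(\tau)/r$ boundary points. For a continuous family of relative cycles, however, the cut cannot in general be chosen continuously. A tightly wound spiral drifting towards $\Sigma$ already prevents it \cite[Section~1]{GL}.

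Guth and Liokumovich \cite{GL} conjectured that a $p$-parameter family can nevertheless be modified near $\Sigma$ so that its boundary mass is controlled, with errors polynomial in $p$. They showed that this Parametric Coarea Inequality, together with a parametric isoperimetric inequality, implies Gromov's Weyl law for the volume spectrum, known in codimension one by \cite{LMN}. They proved it for $1$-cycles when $n=3$. Staffa \cite{StaCoarea} treated $1$-cycles for all $n\geq 4$ and deduced the corresponding Weyl law in \cite{StaWeyl}. Recently Wu \cite{Wu} obtained the Weyl law for cycles of every dimension by a different route, which allows boundaries of infinite mass. To our knowledge, \cite{StaCoarea} contains the only earlier proof of the inequality for $1$-cycles when $n\geq 4$.

That proof starts from an approximation theorem by $\delta$-localized families. It makes $n-2$ successive cuts at separated scales around nested skeleta of $\Sigma$, and interpolates between them with iterated cones and homotheties. We replace this construction by one elementary lemma about graphs, in which $n$ plays no role. To state the result, for a closed set $A\supseteq\Sigma$ let
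\begin{equation*}
\F_{A}(\tau)=\inf\{\mass(\beta_{1})+\mass(\beta_{2}):\spt(\tau-\beta_{1}-\partial\beta_{2})\subseteq A\},
\end{equation*}
where $\beta_{k}$ ranges over the space $\mathcal{I}_{k}(M)$ of flat $k$-chains in $M$. Thus $\F_{\Sigma}$ is the flat norm on the space $\mathcal{Z}_{1}(M,\Sigma)$ of relative cycles.

\begin{theorem}[Parametric Coarea Inequality for $1$-cycles]\label{Thm main}
Let $n\geq 2$ and $\alpha\in(0,1)$, and set $\gamma_{p}=p^{-\frac{\alpha}{2n}}$ and $r_{p}=p^{-\frac{1}{n}}$. Let $X$ be a cubical complex of dimension $p\geq p_{0}(M,\alpha)$ and let $F:X\to\mathcal{Z}_{1}(M,\Sigma)$ be flat continuous with no concentration of mass. For each $\varepsilon>0$ there is a flat continuous family of absolute chains $F':X\to\mathcal{I}_{1}(M)$ such that, for all $x\in X$,
\begin{enumerate}
\item $\spt(\partial F'(x))\subseteq\Sigma$;
\item $\F_{N_{r_{p}}}(F'(x)-F(x))\leq\varepsilon$ and $\F_{\Sigma}(F'(x)-F(x))\leq\varepsilon+r_{p}\mass(F(x))$;
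\item $\mass(F'(x))\leq(1+\gamma_{p})\mass(F(x))+\Vol_{n-1}(\Sigma)\,p^{\frac{n-2}{n-1}+\alpha}$;
\item $\mass(\partial F'(x))\leq\Vol_{n-1}(\Sigma)\,p^{1+\alpha}$.
\end{enumerate}
\end{theorem}

Items (1), (3) and (4) are those of \cite[Theorem~1.2]{StaCoarea}, with $c(n)=1$. Item (2) is different, and it has to be. In \cite{StaCoarea} it reads $\F_{\Sigma}(F'(x)-F(x))\leq\varepsilon$, and \emph{with that wording the statement is false, even for constant families} (Proposition \ref{Prop counterexample}). Our item (2) asks for arbitrarily good approximation away from a thin collar, as do the conjecture and the theorem of \cite{GL}. What the construction in \cite{StaCoarea} actually approximates is the pushforward of $F$ by a map that collapses a collar and does not depend on $\varepsilon$. Our argument gives that conclusion too. It also gives the printed item (2), with the best factor in (3) that is compatible with it.

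\begin{theorem}\label{Thm variants}
For smooth $M$, Theorem \ref{Thm main} remains true after either of the following changes.
\begin{enumerate}[label=(\alph*)]
\item Item (2) is replaced by $\F_{\Sigma}(F'(x)-R_{\#}F(x))\leq\varepsilon$. Here $R:M\to M$ is a $(1+\gamma_{p})$-Lipschitz map, depending only on $M$ and $p$, which moves points by at most $r_{p}$ and is homotopic to the identity relative to $\Sigma$.
\item Item (2) is replaced by $\F_{\Sigma}(F'(x)-F(x))\leq\varepsilon$, and $1+\gamma_{p}$ is replaced by $2+\gamma_{p}$ in item (3).
\end{enumerate}
For $n\geq3$, the number $2$ in (b) cannot be lowered.
\end{theorem}

\begin{remark}
We prove Theorem \ref{Thm main} for all compact piecewise smooth Riemannian manifolds with boundary. This covers the almost $1$-Lipschitz triangulable ones considered in \cite{StaCoarea}. We also note that uniformly flat close families of bounded mass are homotopic \cite[Theorem~2.3]{GL}. So for small $\varepsilon$ the families of Theorem \ref{Thm variants} are homotopic to $F$, as min-max applications require.
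\end{remark}

Section \ref{Section prelim} fixes notation and proves a discrete approximation lemma of a standard kind. Section \ref{Section sketch} explains the idea of the proof, and Section \ref{Section proof} carries it out. The proofs use only classical facts about flat chains and triangulations, and no result of \cite{GL}, \cite{StaCoarea} or \cite{StaWeyl}.

\section{Preliminaries}\label{Section prelim}

\subsection{Piecewise smooth Riemannian manifolds}

By means of a smooth triangulation, we regard $M$ as a finite polyhedron in some $\R^{N}$, with $\Sigma$ as a subpolyhedron and with a continuous Riemannian metric that is smooth on each simplex. Masses, lengths and the sets $N_{r}$ refer to this metric. It is comparable with the Euclidean one, whose norm we write as $|\cdot|$. The letter $C$ stands for constants depending only on $M$, and \emph{small} means smaller than such a constant.

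Fix piecewise linear retractions $\pi$ and $\pi_{\Sigma}$ of neighborhoods in $\R^{N}$ onto $M$ and $\Sigma$. For nearby points $y,y'$, let $[y,y']$ and $[y,y']_{\Sigma}$ be the pushforwards of the straight segment from $y$ to $y'$ by $\pi$ and by $\pi_{\Sigma}$, when they are defined. These $1$-chains have mass at most $C|y-y'|$ and are flat continuous in $(y,y')$.

For small $r>0$, let $\chi:M\to[0,1]$ be a $\frac1r$-Lipschitz function equal to $1$ on $N_{2r}$ and to $0$ outside $N_{3r}$, and put
\begin{equation}\label{Eq P}
P_{r}(y)=\pi\big(y+\chi(y)(\pi_{\Sigma}(y)-y)\big).
\end{equation}
The map $P_{r}:M\to M$ sends $N_{2r}$ into $\Sigma$ and fixes $\Sigma$ and $M\setminus N_{3r}$ pointwise. Since $|\pi_{\Sigma}(y)-y|\leq C\dist(y,\Sigma)$, it is $C$-Lipschitz and moves points by at most $Cr$.

\subsection{Flat chains}

Let $\IS$ be the space of $1$-chains with boundary supported in $\Sigma$, with the absolute flat topology. We represent a relative cycle by the chain $\tau$ whose mass measure $\|\tau\|$ vanishes on $\Sigma$. A family $F$ has \emph{no concentration of mass} if $\sup_{x,y}\|F(x)\|(B(y,\delta))\to0$ as $\delta\to0$. Its masses are then bounded.

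A $0$-chain of finite mass is a finite set. A \emph{polygonal} chain is a finite sum of segments. As we work mod $2$, its mass is the length of its support. For chains supported in a fixed finite graph, which carries no $2$-chains, the flat and mass topologies coincide.

We use the lower semicontinuity of mass, slicing, the compactness theorem, the homotopy formula, and the following two forms of polyhedral approximation (see \cite{Fleming} and \cite[4.2.20--4.2.26]{Federer}).
\begin{enumerate}[label=(P\arabic*)]
\item For each relative $1$-cycle $\tau$ of finite mass there are polygonal $c_{i}\in\IS$, without edges in $\Sigma$, such that $\F_{\Sigma}(c_{i}-\tau)\to0$ and $\mass(c_{i})\to\mass(\tau)$. By lower semicontinuity, $\|c_{i}\|\to\|\tau\|$ weakly.
\item If $c\in\IS$ is polygonal and $\F_{\Sigma}(c)$ is small, there is a polyhedral $2$-chain $Q$ in $M$ with $\spt(\partial Q-c)\subseteq\Sigma$ and $\mass(Q)\leq C\F_{\Sigma}(c)$.
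\end{enumerate}

\begin{remark}\label{Rk continuity}
Let $\gamma(t,y)$ be a $1$-chain that is flat continuous in $t$ and $y$, which range over a compact metric space and a compact subset of $M$. Then $\sum_{y\in b}\gamma(t,y)$ is flat continuous in $(t,b)$ when $b$ ranges over $0$-chains of bounded mass in that subset. Indeed, if $b$ and $b'$ are flat close, then $b-b'$ consists of boundedly many pairs of nearby points.
\end{remark}

\subsection{Discrete families}

Given a triangulation of $X$, let $X_{0}$ be its set of vertices, $V(\sigma)$ the set of vertices of a simplex $\sigma$, and $\sigma(x)$ the smallest simplex containing $x$. For $v\in X_{0}$, let $\St(v)$ be its closed star and $\lambda_{v}:X\to[0,1]$ its barycentric coordinate. We write $w\sim v$ for adjacent vertices. The next lemma is the usual extension over skeleta.

\begin{lemma}\label{Lemma skeleta}
Suppose that nonempty subsets $Y_{j}(\sigma)$ of a space $Y$ are given for all $j\geq0$ and all simplices $\sigma$ of $X$. Assume that they increase with $j$ and with $\sigma$, and that each inclusion $Y_{j-1}(\sigma)\subseteq Y_{j}(\sigma)$ is null-homotopic. Then there is a continuous $f:X\to Y$ with $f(\sigma)\subseteq Y_{\dim\sigma}(\sigma)$ for all $\sigma$.
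\end{lemma}

\begin{proof}
Choose $f(v)\in Y_{0}(v)$ and induct. If $\dim\sigma=j$, then $f(\partial\sigma)\subseteq Y_{j-1}(\sigma)$, so $f$ extends to a map $\sigma\to Y_{j}(\sigma)$.
\end{proof}

Approximations like the following go back to Almgren and Pitts \cite{Pitts}; see also \cite[Section~13]{MN}, \cite{LMN}, \cite[Section~2]{GL} and \cite{StaWeyl}. We include a proof, since we need the mass bound at each $x$.

\begin{lemma}\label{Lemma discrete}
Let $F$ be as in Theorem \ref{Thm main} and let $\eta>0$. There are a triangulation of $X$ and polygonal chains $z_{v}\in\IS$, $v\in X_{0}$, such that for all $v$ and all $x\in\St(v)$
\begin{equation*}
\F_{\Sigma}(z_{v}-F(x))\leq\eta,\qquad\mass(z_{v})\leq\mass(F(x))+\eta,\qquad\sum_{w\sim v}\mass(z_{w}-z_{v})\leq\eta.
\end{equation*}
\end{lemma}

\begin{proof}
We triangulate $X$ by subdividing its cubes uniformly and then barycentrically. These triangulations are arbitrarily fine, and their stars have boundedly many simplices. Let $C'$ denote constants depending only on $M$ and $X$. Fix $0<\theta\ll\delta<1$. All cubes in $\R^{N}$ will be parallel to the axes. Let $\omega$ be the supremum of the masses of the $F(x)$ in closed cubes of side $2\delta$, so that $\omega\to0$ as $\delta\to0$.

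\emph{Cutting and gluing.} Take a fine triangulation. For each vertex $v$, let $O_{v}$ be the union of the simplices meeting $\St(v)$, and apply (P1) to a cycle of least mass in $F(O_{v})$. This gives a polygonal $c_{v}$, with mass at most $\omega+\theta$ in each cube of side $\delta$, such that
\begin{equation}\label{Eq cv}
\F_{\Sigma}(c_{v}-F(x))\leq\theta,\qquad\mass(c_{v})\leq\mass(F(x))+\theta\qquad\text{for all }x\in O_{v}.
\end{equation}
For $v\sim w$, let $Q_{vw}$ be the $2$-chain given by (P2) for $c_{v}-c_{w}$, and let $Q_{vv}=0$. For each vertex $u$, use the coarea formula to choose a translate of the grid of side $\delta$ in $\R^{N}$ whose walls meet $\spt Q_{vw}$ in length at most $C'\theta/\delta$, for every edge $vw$ of $\St(u)$. The grids of the vertices of a simplex $\sigma$, with half-open cubes, together partition $M$ into finitely many \emph{$\sigma$-pieces}.

For $a:M\to V(\sigma)$ constant on $\sigma$-pieces, put $c(a)=\sum_{v}c_{v}\llcorner a^{-1}(v)$. Fix $w\in V(\sigma)$ and let $z(a)\in\IS$ be the chain
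\begin{equation*}
c_{w}+\sum_{v\in V(\sigma)}\partial\big(Q_{vw}\llcorner a^{-1}(v)\big)
\end{equation*}
with its edges in $\Sigma$ deleted. It differs from $c(a)$ only where the walls meet the $Q_{vw}$. Hence
\begin{equation}\label{Eq za}
\mass(z(a)-c(a))\leq C'\theta/\delta,\qquad\F_{\Sigma}(z(a)-c_{w})\leq C'\theta.
\end{equation}

\emph{Choosing $a$.} Let $A_{j}(\sigma)$ be the set of maps $a:M\to\sigma$ that are constant on $\sigma$-pieces, take values in $V(\sigma)$ outside some $j$ cubes of side $\delta$, and satisfy
\begin{equation*}
\mu(a):=\sum_{v}\int\lambda_{v}\circ a\;d\|c_{v}\|\leq\max_{v\in V(\sigma)}\mass(c_{v}).
\end{equation*}
We use the uniform topology. For each $\sigma$-piece $D$, pick a \emph{best} vertex $v\in V(\sigma)$, one that minimizes $\|c_{v}\|(D)$. Moving the value of $a$ on $D$ linearly to the best vertex does not increase $\mu$. Doing so for one piece at a time contracts $A_{j-1}(\sigma)$ in $A_{j}(\sigma)$. Lemma \ref{Lemma skeleta} therefore gives a continuous map $x\mapsto a_{x}\in A_{p}(\sigma(x))$.

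Obtain $\bar a_{x}$ from $a_{x}$ by replacing each value that is not a vertex by the best vertex of its $\sigma(x)$-piece, and let $z_{x}=z(\bar a_{x})$. Then $\mass(c(\bar a_{x}))=\mu(\bar a_{x})\leq\max_{v\in V(\sigma(x))}\mass(c_{v})$.

Suppose now that $|x-x'|$ is below a sufficiently small threshold, independent of $x$. Then $x'\in O_{v}$ for all $v\in V(\sigma(x))$. By uniform continuity, $a_{x}$ and $a_{x'}$ never send a point to two different vertices, so $\bar a_{x}=\bar a_{x'}$ outside $2p$ cubes of side $\delta$. With \eqref{Eq cv} and \eqref{Eq za}, this yields
\begin{gather*}
\F_{\Sigma}(z_{x}-F(x'))\leq C'\theta,\qquad\mass(z_{x})\leq\mass(F(x'))+C'\theta/\delta,\\
\mass(z_{x}-z_{x'})\leq C'(\omega+\theta/\delta).
\end{gather*}
Choose $\delta$ and then $\theta$ small enough, and restrict $x\mapsto z_{x}$ to the vertices of a second triangulation, with mesh below the threshold.
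\end{proof}

\section{Motivation and sketch of the proof}\label{Section sketch}

For a polygonal relative cycle $z_{v}$, the Coarea Inequality amounts to deleting the arcs of length at most $2r$. What remains is a chain $\tau_{v}$ with at most $\mass(z_{v})/r$ endpoints. The difficulty is that a tiny change in $z_{v}$ can reconnect its arcs, so $\tau_{v}$ and $\tau_{w}$ may be very different in $N_{r}$ for $v\sim w$.

However, the chains $\tau_{v}$ at the vertices of a simplex all lie in the graph $\bigcup_{v}\spt z_{v}$, which is barely longer than a single $z_{v}$. Every mod $2$ chain in this graph satisfies the desired mass bound. So we interpolate inside the graph, where we only have to count endpoints. We will see that each parameter costs at most two of them.

This leaves up to $2p$ endpoints off $\Sigma$. Those near $\Sigma$ are joined to it, and the others cancel when tiny components of the graph of differences are collapsed. Finally, we move all but $2p$ of the endpoints along $\Sigma$ to a fixed net.

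Two ingredients are taken from \cite[Section~4]{GL} and \cite{StaCoarea}. One is to make one move at a time when extending over a cell, so that at most $p$ moves are ever in progress. We already used it above, along with their device of moving towards the cheapest vertex. The other is to transfer the boundary to a fixed finite set, where it cancels mod $2$. Lemma \ref{Lemma sliding} is related in spirit to the description of symmetric products of a bouquet of circles as skeleta of a torus \cite{Ong}, which we do not use.

\section{Parametric Coarea Inequality for 1-cycles in \texorpdfstring{$n$}{n}-manifolds}\label{Section proof}

\subsection{Definition and contraction of \texorpdfstring{$Y_{j}(\tau,K,m)$}{Yj}}

Let $G\subseteq M$ be a finite graph with straight edges, and let $W$ be the set of its vertices that lie on $\Sigma$.

\begin{definition}
Let $\tau$ be a sum of edges of $G$ with $\partial\tau\subseteq W$, let $K$ be a subgraph of $G$, and let $m\geq\mass(\partial\tau)$. We denote by $Y_{j}=Y_{j}(\tau,K,m)$ the set of polygonal chains $T$ such that $\spt(T-\tau)\subseteq K$ and $\partial T$ has
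\begin{enumerate}[label=(\roman*)]
\item at most $m+2j$ points,
\item at most $2j$ points outside $W$,
\item at most $j$ points that are not vertices of $G$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lemma sliding}
For $j\geq1$, the inclusion $Y_{j-1}\subseteq Y_{j}$ is null-homotopic.
\end{lemma}

\begin{proof}
After adding isolated vertices to $K$, we may assume $\partial\tau\subseteq K$. In each component of $K$ choose a root vertex, in $W$ if the component meets $W$. Let the vertices of $K$ travel to their roots along edge paths, \emph{one after another}. This motion extends to a piecewise linear homotopy $h_{t}:K\to K$, $t\in[0,1]$, with $h_{0}=\id$, because for each edge $e$ the rectangle $e\times[0,1]$ retracts onto $(e\times\{0\})\cup(\partial e\times[0,1])$. Drag the endpoints of a chain along $h$ by setting
\begin{equation*}
\Phi_{t}(T)=T+\sum_{y\in\partial T}h_{\#}(\{y\}\times[0,t]),\qquad\text{so that}\qquad\partial\Phi_{t}(T)=h_{t\#}\partial T.
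\end{equation*}
This changes $T$ only within $K$, and it is continuous by Remark \ref{Rk continuity}. We contract $T\in Y_{j-1}$ in two stages.

First follow $\Phi_{t}(T)$ from $T$ to $\Phi_{1}(T)$. The count (i) cannot increase under $h_{t\#}$. Apart from the single vertex in transit, $h_{t}$ sends vertices to vertices and $W\cap K$ into $W$. So the counts (ii) and (iii) grow by at most one, and $\Phi_{t}(T)\in Y_{j}$.

Next erase the edges of $K$ one after another, each continuously from one of its ends, and let $K^{s}$ be what is left at time $s\in[0,1]$. The chains
\begin{equation*}
T^{s}=\tau+(T-\tau)\llcorner K^{s}
\end{equation*}
depend continuously on $(T,s)$ and go from $T$ to $\tau$. Their boundaries may contain many vertices, but they contain at most $j$ other points. Follow $\Phi_{1}(T^{s})$ from $\Phi_{1}(T)$ to $\Phi_{1}(\tau)$, which does not depend on $T$.

It remains to check that $\Phi_{1}(T^{s})\in Y_{j}$. Let $D$ be a component of $K$, and let $j_{D}$ be the number of points of $\partial T^{s}$ in $D$ that are not vertices. Since $h_{1}$ sends all vertices of $D$ to the root, the part of $h_{1\#}\partial T^{s}$ in $D$ consists of at most $j_{D}$ points and possibly the root. This gives (iii). It also shows that the components with $j_{D}\geq1$ contribute at most $2j$ points in total. If $j_{D}=0$, the root appears only when $D$ contains an odd number of points of $\partial T^{s}$. Since $T^{s}-\tau$ is a chain in $K$, the same is then true of $\partial\tau$. There are at most $m$ such components, and their roots lie in $W$. This gives (i) and (ii).
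\end{proof}

\subsection{Interpolation formula}

\begin{proposition}\label{Prop interpolation}
Let $r$, $\rho$ and $\eta/r$ be positive and small. Let $X$ be a finite simplicial complex of dimension $p\geq1$, and let $\tau_{v}\in\IS$, $v\in X_{0}$, be polygonal chains such that
\begin{equation}\label{Eq hypothesis}
\sum_{w\sim v}\|\tau_{w}-\tau_{v}\|(M\setminus N_{r})\leq\eta\qquad\text{for all }v\in X_{0}.
\end{equation}
For a simplex $\sigma$, let $L_{\sigma}$ be the length of $\bigcup_{v\in V(\sigma)}\spt\tau_{v}$ and let $m_{\sigma}=\max_{v\in V(\sigma)}\mass(\partial\tau_{v})$. Then there is a continuous $F':X\to\IS$ such that for $x\in X$, $\sigma=\sigma(x)$ and $v\in V(\sigma)$,
\begin{enumerate}[label=(A\arabic*)]
\item $\mass(F'(x))\leq L_{\sigma}+C\rho\,m_{\sigma}+Cp(r+\rho)$;
\item $\mass(\partial F'(x))\leq C\rho^{1-n}+2p$;
\item $\F_{\Sigma}(F'(x)-\tau_{v})\leq CrL_{\sigma}$ and $\|F'(x)-\tau_{v}\|(M\setminus N_{Cr})\leq Cp\eta$.
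\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: interpolating in a graph.} Let $G$ be a finite graph containing every $\spt\tau_{v}$ as a subgraph, let $W$ be as above, and put
\begin{equation*}
K_{\sigma}=\bigcup_{v,w\in V(\sigma)}\spt(\tau_{w}-\tau_{v}).
\end{equation*}
The sets $Y_{j}(\sigma)=Y_{j}(\tau_{v},K_{\sigma},m_{\sigma})$ do not depend on the choice of $v\in V(\sigma)$. They contain $\tau_{v}$ and increase with $j$ and $\sigma$. By Lemmas \ref{Lemma skeleta} and \ref{Lemma sliding}, there is a continuous family $T(x)\in Y_{p}(\sigma(x))$. For $\sigma=\sigma(x)$, the chain $T(x)$ is supported in $\bigcup_{v\in V(\sigma)}\spt\tau_{v}$, so $\mass(T(x))\leq L_{\sigma}$. Its boundary has at most $m_{\sigma}+2p$ points, of which at most $2p$ lie outside $W$.

\textbf{Step 2: removing the endpoints off $\Sigma$.} The graph $B_{v}=\bigcup_{w\sim v}\spt(\tau_{w}-\tau_{v})$ contains $K_{\sigma}$ whenever $v\in V(\sigma)$. Call a component of $B_{v}$ \emph{interior} if it misses $N_{r}$. By \eqref{Eq hypothesis}, interior components have length at most $\eta$, and all other components lie in $N_{r+\eta}$.

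Let $u_{v}:G\to\R^{N}$ be the map, affine on edges, that collapses each interior component of $B_{v}$ to one of its vertices and fixes the remaining vertices of $G$. Then $|u_{v}-\id|\leq C\eta$, and on each component of $B_{v}$ the map $u_{v}$ is either constant or the identity. With $P_{r}$ as in \eqref{Eq P}, define
\begin{equation*}
\phi_{x}=P_{r}\circ\pi\circ\sum_{v\in X_{0}}\lambda_{v}(x)u_{v}\;:\;G\to M.
\end{equation*}
This map is continuous in $x$ and fixes $W$. It moves points by at most $Cr$, and points outside $N_{4r}$ by at most $C\eta$.

Only the vertices of $\sigma=\sigma(x)$ contribute to the sum, so $\phi_{x}$ is $C$-Lipschitz on each edge of $K_{\sigma}$. Moreover, \emph{$\phi_{x}$ sends each component $D$ of $K_{\sigma}$ into $\Sigma$ or to a point.} Indeed, if $D\subseteq N_{r+\eta}$, then $\phi_{x}(D)\subseteq P_{r}(N_{2r})\subseteq\Sigma$. Otherwise $D$ lies in an interior component of $B_{v}$ for every $v\in V(\sigma)$, and all these $u_{v}$ are constant on $D$.

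Now set
\begin{equation*}
T'(x)=T(x)+\sum_{y\in\partial T(x)}[y,\phi_{x}(y)].
\end{equation*}
This family is continuous by Remark \ref{Rk continuity}. At most $2p$ of the added paths are nonzero, so $\mass(T'(x))\leq L_{\sigma}+Cpr$. The boundary $\partial T'(x)=\phi_{x\#}\partial T(x)$ again has at most $m_{\sigma}+2p$ points, with at most $2p$ outside $W$.

Let $S=T(x)-\tau_{v}$, a chain in $K_{\sigma}$, and let $H(y,t)=\pi((1-t)y+t\phi_{x}(y))$. Since $\phi_{x}$ fixes $\partial\tau_{v}$, the homotopy formula gives
\begin{equation*}
T'(x)-\tau_{v}=S+H_{\#}(\partial S\times[0,1])=\phi_{x\#}S+\partial H_{\#}(S\times[0,1]).
\end{equation*}
Constant maps annihilate $1$-chains, so $\phi_{x\#}S$ is supported in $\Sigma$. Hence $T'(x)\in\IS$, and
\begin{equation*}
\F_{\Sigma}(T'(x)-\tau_{v})\leq\mass(H_{\#}(S\times[0,1]))\leq Cr\mass(S)\leq CrL_{\sigma}.
\end{equation*}
Outside $N_{r}$, the chain $S$ has mass at most $\eta$. The added paths that start in $N_{4r}$ stay in $N_{Cr}$, and each of the others has mass at most $C\eta$. Thus $T'$ satisfies (A3).

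\textbf{Step 3: moving the endpoints to a net.} Let $Z$ be a maximal $\rho$-separated subset of $\Sigma\subseteq\R^{N}$, so that $\#Z\leq C\rho^{1-n}$. As $W$ is finite, there is a continuous $\xi:\Sigma\to\R^{N}$ with $|\xi|\leq\rho$ and $y+\xi(y)\in Z$ for all $y\in W$. Define
\begin{equation*}
F'(x)=T'(x)+\sum_{y\in\partial T'(x)}[y,y+\xi(y)]_{\Sigma}.
\end{equation*}
This is continuous by Remark \ref{Rk continuity}. The new paths lie in $\Sigma$, so (A3) persists. Their total mass is at most $C\rho(m_{\sigma}+2p)$, which gives (A1). Finally, $\partial F'(x)$ is a mod $2$ chain supported in $Z$ and at most $2p$ other points of $\Sigma$, which gives (A2).
\end{proof}

\subsection{Proof of the Parametric Coarea Inequality}\label{Section main proof}

\begin{proof}[Proof of Theorem \ref{Thm main}]
Set
\begin{equation*}
r=p^{-\frac{1}{n-1}},\qquad\rho=p^{-\frac{1+\alpha/2}{n-1}}.
\end{equation*}
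Take $\eta>0$ much smaller than $r$ and $\varepsilon/p$, and let $z_{v}$ be given by Lemma \ref{Lemma discrete}. Decompose $z_{v}$ into edge-disjoint loops and arcs, the arcs joining the points of $\partial z_{v}$ in pairs. Let $s_{v}$ be the sum of the arcs of length at most $2r$, and put
\begin{equation*}
\tau_{v}=z_{v}-s_{v}.
\end{equation*}
The chain $s_{v}$ lies in $N_{r}$, so \eqref{Eq hypothesis} holds. Pushing $s_{v}$ into $\Sigma$ along the paths $[y,\pi_{\Sigma}(y)]$ shows that $\F_{\Sigma}(s_{v})\leq Cr\mass(z_{v})$.

Fix $x$, and write $\sigma=\sigma(x)$ and $\ell=\mass(F(x))+2\eta$. By Lemma \ref{Lemma discrete}, the graph $\bigcup_{v\in V(\sigma)}\spt z_{v}$ has length at most $\ell$. Each arc of $\tau_{v}$ has two endpoints and length greater than $2r$. Therefore
\begin{equation*}
L_{\sigma}\leq\ell,\qquad m_{\sigma}\leq\ell/r.
\end{equation*}
Proposition \ref{Prop interpolation} now gives a continuous $F':X\to\IS$ with
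\begin{align*}
\F_{N_{Cr}}(F'(x)-F(x))&\leq\eta+Cp\eta,\\
\F_{\Sigma}(F'(x)-F(x))&\leq\eta+Cr\ell,\\
\mass(F'(x))&\leq\big(1+Cp^{-\frac{\alpha}{2(n-1)}}\big)\ell+Cp^{\frac{n-2}{n-1}},\\
\mass(\partial F'(x))&\leq Cp^{1+\frac{\alpha}{2}}.
\end{align*}
For $p\geq p_{0}(M,\alpha)$ we have $Cr\leq r_{p}$, so the first two lines give (2). In the last two lines, each exponent of $p$ is strictly smaller than the corresponding one in (3) and (4). These items follow after enlarging $p_{0}(M,\alpha)$.
\end{proof}

\subsection{Other forms of the flat distance estimate}

\begin{proof}[Proof of Theorem \ref{Thm variants}]
Use normal coordinates on a fixed collar $\Sigma\times[0,r_{0}]$. Triangulate the closure of its complement, and extend the triangulation over the collar by prisms. We can then take $\pi_{\Sigma}$ to be the normal projection on the collar. Let $R$ be the piecewise linear map that collapses $[0,r]$ to $0$ in the normal coordinate, stretches $[r,r_{0}]$ affinely over $[0,r_{0}]$, and is the identity off the collar. It moves points by at most $r$ and is homotopic to the identity relative to $\Sigma$. Both $R$ and $\pi_{\Sigma}|_{N_{r}}$ multiply lengths by at most $1+Cr$.

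Keep the notation of Section \ref{Section main proof}, but now let
\begin{equation*}
\tau_{v}=R_{\#}(z_{v}-s_{v})\quad\text{in case (a)},\qquad\tau_{v}=z_{v}-\pi_{\Sigma\#}s_{v}\quad\text{in case (b)}.
\end{equation*}
In both cases $\partial\tau_{v}=\partial(z_{v}-s_{v})$, so $m_{\sigma}\leq\ell/r$. We have $L_{\sigma}\leq(1+Cr)\ell$ in case (a) and $L_{\sigma}\leq(2+Cr)\ell$ in case (b).

Off $\Sigma$, the chain $\tau_{v}$ equals $R_{\#}z_{v}$ or $z_{v}$ respectively. So it is within $\F_{\Sigma}$-distance $C\eta$ of $R_{\#}F(x)$ or $F(x)$. For the same reason, \eqref{Eq hypothesis} holds with $2\eta$ in place of $\eta$ and \emph{any} $r'\in(0,r)$ in place of $r$. Choose $r'$ with $r'(1+\sup_{X}\mass(F))$ much smaller than $\varepsilon$, then choose $\eta\ll r'$, and apply Proposition \ref{Prop interpolation} with $r'$, $\rho$ and $2\eta$. Now (A3) gives the flat distance estimate, and (A1) and (A2) give the mass bounds as before.

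The optimality of the factor $2$ follows from the next proposition, applied to constant families.
\end{proof}

\begin{remark}
In case (a) the term $Cpr$ no longer appears in (A1). We may therefore take $r=p^{-\frac1n}$ and $\rho=p^{-\frac{1}{n-1}}$ instead. This gives $\mass(F'(x))\leq(1+Cp^{-\frac{1}{n(n-1)}})\mass(F(x))+Cp^{\frac{n-2}{n-1}}$ and $\mass(\partial F'(x))\leq Cp$, without the loss $p^{\alpha}$.
\end{remark}

\begin{proposition}\label{Prop counterexample}
Let $n\geq3$ and $M=(\R/\mathbb{Z})^{n-1}\times[0,1]$. Given $\kappa<2$ and $B>0$, there are a polygonal $\tau\in\IS$ and $\varepsilon>0$ such that no $T\in\IS$ satisfies
\begin{equation*}
\F_{\Sigma}(T-\tau)\leq\varepsilon,\qquad\mass(T)\leq\kappa\mass(\tau)+B,\qquad\mass(\partial T)\leq B.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $\theta>0$ with $\frac{2+\theta}{1+\theta}>\kappa$, and let $k$ be a large even integer. Split the $k^{n-1}$ points of the lattice of spacing $1/k$ in $(\R/\mathbb{Z})^{n-1}\times\{0\}$ into pairs of neighbors. Join the pairs by disjoint polygonal arcs of length $(1+\theta)/k$ that meet $\Sigma$ only at their ends. The sum $\tau$ of these arcs has mass $(1+\theta)k^{n-2}/2$.

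Suppose that a chain $T$ as in the statement exists for every $\varepsilon>0$. By compactness and lower semicontinuity, there is then a $T$ satisfying both mass bounds for which $S=T-\tau$ is supported in $\Sigma$. The open balls of radius $\frac{1}{2k}$ around the lattice points are disjoint, and at most $B$ of them meet $\partial T$. In any other such ball, the center is the only point of $\partial S$. So almost every concentric sphere in it slices $S$ in an odd number of points, and $S$ has mass at least $\frac{1}{2k}$ there. Therefore
\begin{equation*}
\mass(T)=\mass(\tau)+\mass(S)\geq\mass(\tau)+\frac{k^{n-1}-B}{2k}\geq\frac{2+\theta}{1+\theta}\mass(\tau)-B.
\end{equation*}
Since $\mass(\tau)\to\infty$ as $k\to\infty$, this contradicts $\mass(T)\leq\kappa\mass(\tau)+B$ for large $k$.
\end{proof}

In particular, consider \cite[Theorem~1.2]{StaCoarea} with any $p\geq p_{0}$ for which $\gamma_{p}<1$. Take $\kappa=1+\gamma_{p}$, and let $B$ exceed the additive term in its item (3) and the bound in its item (4). The constant family $F\equiv\tau$ then shows that its item (2) cannot hold for every $\varepsilon$.

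\end{document}
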